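# A short proof of the shape theorem for oriented Poisson percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cristali, Junge and Durrett found the limit shape of the cluster of the origin in Poisson percolation on the oriented square lattice. Their proof uses large deviation estimates and a sequence of block constructions. We deduce the same theorem directly from the law of large numbers that defines the edge speed, by one path-crossing argument. We also give short proofs of their two companion theorems, on the density of the cluster and the fluctuations of its boundary.

## 1. Introduction

### The model and the theorem

Let $\mathcal L=\{(x,k)\in\mathbb Z^2:x+k\text{ even}\}$, with oriented edges $(x,k)\to(x\pm1,k+1)$. We call $k$ the height. Fix $\beta>0$. At time $t$, an edge with midpoint at height $y>0$ is open, independently of the others, with probability
$$\rho(y,t)=1-e^{-ty^{-\beta}}=f(y/T),\qquad\text{where } T=t^{1/\beta},\quad f(y)=1-e^{-y^{-\beta}}.$$
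We put $f(y)=1$ for $y\le0$, so all edges below height $0$ are open.

Let $\mathcal C$ be the set of sites reached from the origin by open oriented paths. Let $\ell(k)$ and $r(k)$ be its leftmost and rightmost positions at height $k\ge0$, with $\min\emptyset=+\infty$ and $\max\emptyset=-\infty$. We write *whp* for "with probability tending to $1$ as $t\to\infty$".

For homogeneous oriented percolation with parameter $p$, let $\theta(p)$ be the percolation probability and $p_c$ the critical value. Let $\bar r^{\,p}_n$ be the rightmost position at height $n$ reached from $(-\infty,0]\times\{0\}$. The *edge speed* $\alpha$ is the nondecreasing function defined by
$$\bar r^{\,p}_n/n\to\alpha(p)\in[-\infty,1]\quad\text{almost surely}.\tag{H1}$$
It satisfies
$$\alpha(p)\ge0\ \text{ for }p>p_c,\qquad \alpha(p)=-\infty\ \text{ for }p<p_c,\qquad \lim_{p\uparrow1}\alpha(p)=1.\tag{H2}$$
These facts are classical [4, §§3, 7, 10–11].

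Define $y_c$ by $f(y_c)=p_c$, and set
$$N=y_cT,\qquad g(y)=\int_0^{\min(y,y_c)}\alpha(f(s))\,ds,\qquad \Gamma(y)=T\,g(y/T).$$

**Theorem 1** (shape theorem; Theorems 1 and 2 of [1]). *For every $\eta>0$, the following hold whp.*

(a) $\mathcal C\subset\mathbb R\times[0,(1+\eta)N]$.

(b) $\ell(k)\ge-(1+\eta)\Gamma(k)$ *and* $r(k)\le(1+\eta)\Gamma(k)$ *for all* $k\le(1+\eta)N$.

(c) $\ell(k)\le-(1-\eta)\Gamma(k)$ *and* $r(k)\ge(1-\eta)\Gamma(k)$ *for all* $k\le(1-\eta)N$.

### The previous proof

The only earlier proof I know is that of Cristali, Junge and Durrett [1]. It cuts the plane into horizontal strips and obtains (b) from an exponential large deviation bound for the edge.

The harder part is (c). In each strip, [1] builds a renormalized lattice of interlocking parallelograms, using the crossing estimate of [4, §9]. It then fits the lattices of different strips together and compares the result with one-dependent percolation. It concludes with a survival estimate for large initial sets and a large deviation bound for the one-dependent edge. Parallelogram crossings and renormalization are also the tools of recent work on other layered models, such as [9].

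### What is new

We prove Theorem 1 from (H1) and (H2) alone. The proof needs no renormalized lattice, no parallelogram estimate, no dependent percolation and no rate of convergence in (H1). It also does not use $\alpha(p_c)=0$, or the continuity of $\alpha$ at any $p<1$.

The new step is inequality (4) below. The obstacle to a lower bound is that one cannot simply restart the cluster at a height $m$, because its configuration there is unknown. However, edge probabilities decrease with height. So the *whole* region below a height $n>m$ dominates homogeneous percolation with the parameter found at height $n$.

We therefore start a homogeneous comparison process at height $0$, from a half-line placed so that its edge passes just inside $\mathcal C$ at height $m$. Planarity forces the path that realizes this edge at height $n$ to meet $\mathcal C$.

Sections 3 and 4 prove the other two theorems of [1]. They use one further classical estimate, which plays no part in Theorem 1.

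### The inputs

Facts (H1) and (H2) are among the inputs of [1], and none of them needs a block construction. We recall why.

- (H1) follows from the subadditive ergodic theorem [3, 10].
- An infinite open path from the origin lies between the left edge of $[0,\infty)$ and the right edge of $(-\infty,0]$. Hence $-\alpha(p)\le\alpha(p)$ for $p>p_c$.
- For $M>0$ we have $P(\bar r^{\,p}_n\ge-Mn)\le((M+1)n+1)\,P_p(0\to\text{height }n)$. Subcritical exponential decay, which has a short direct proof [2], therefore gives $\alpha(p)=-\infty$ for $p<p_c$.
- For $0<q<1$, Peierls' contour count gives $P(\bar r^{\,p}_n\le qn)\le\sum_{j\ge n}4^j(1-p)^{(1-q)j/2}$. Hence $\alpha(p)\ge q$ for $p$ near $1$.

## 2. Proof of the shape theorem

Give the edges independent uniform labels $U_e\in(0,1)$. Call $e$ *$p$-open* if $U_e\le p$, and *open* if $U_e\le\rho(y,t)$, where $y$ is the height of its midpoint. Write $[x]$ for the integer nearest to $x$, rounding ties up. Midpoints have half-integer heights and $f$ is nonincreasing, so
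$$\begin{aligned}&\text{below height }[yT],\text{ every }f(y)\text{-open edge is open;}\\ &\text{above height }[yT],\text{ every open edge is }f(y)\text{-open.}\end{aligned}\tag{1}$$

Let $H^p_{x,m}(n)$ be the rightmost position at height $n$ reached by a $p$-open path from $(-\infty,x]\times\{m\}$. It has the law of $x'+\bar r^{\,p}_{n-m}$ for some deterministic $x'\in(x-2,x]$. By (H1), for fixed $p$, $b\in\mathbb R$ and $0\le y<z$,
$$T^{-1}H^p_{bT,[yT]}([zT])\to b+(z-y)\alpha(p)\quad\text{in probability}.\tag{2}$$

We write $\pi(k)$ for the position of a path $\pi$ at height $k$. The first lemma is the standard planarity argument [3, 4]. It holds in every configuration.

**Lemma 1** (crossing). *Let $\pi$ be an open path from height $0$ to height $n$, and let $0\le m\le n$. The endpoint of $\pi$ lies in $\mathcal C$ if either*

(i) $\pi(0)\le0$ *and* $\pi(m)\ge\ell(m)$*, or*

(ii) $\ell(m)\le\pi(m)\le r(m)$.

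*Proof.* In case (i), take an open path $\gamma$ from the origin to $(\ell(m),m)$. The difference $\pi-\gamma$ is even and changes by at most $2$ per step. It is at most $0$ at height $0$ and at least $0$ at height $m$, so it vanishes somewhere. Follow $\gamma$ up to that height and $\pi$ afterwards.

Case (ii) follows from (i) if $\pi(0)\le0$, and from the mirror image of (i) otherwise. ∎

**Lemma 2** (start). *Let $\delta>0$ and $0<q<\alpha(f(\delta))$. Then whp $\ell(k)\le-qk$ and $r(k)\ge qk$ for all $k\le\delta T$.*

*Proof.* By (H1), there is almost surely a finite $K$, not depending on $t$, with the following property. For each $k>K$, some $f(\delta)$-open path $\pi$ has $\pi(0)\le0$ and $\pi(k)\ge qk$, and another satisfies the mirror conditions.

Since $f(0+)=1$, the two diagonal paths from the origin to $(\pm K,K)$ are open for all large $t$. This gives the claim for $k\le K$.

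For $K<k\le\delta T$ we use induction. The path $\pi$ is open by (1). Since $\pi(k)\ge1$, we have $\pi(k-1)\ge0\ge\ell(k-1)$. Lemma 1(i) gives $r(k)\ge qk$, and the mirror argument gives $\ell(k)\le-qk$. ∎

Define the lower and upper limits in probability of $r([yT])/T$:
$$g^-(y)=\sup\{b: r([yT])\ge bT\text{ whp}\},\qquad g^+(y)=\inf\{b: r([yT])\le bT\text{ whp}\}.$$
Then $-\infty\le g^-(y)\le g^+(y)\le y$ and $g^\pm(0)=0$.

**Lemma 3** (one step). *Let $0\le y<z$. Then*
$$g^+(z)\le g^+(y)+(z-y)\,\alpha(f(y)).\tag{3}$$
*If moreover $z<y_c$ and $z-y<g^-(y)$, then*
$$g^-(z)\ge g^-(y)+(z-y)\,\alpha(f(z)).\tag{4}$$

*Proof.* Put $m=[yT]$ and $n=[zT]$.

For (3), take $b>g^+(y)$. Whp $r(m)\le bT$, and then $r(n)\le H^{f(y)}_{bT,m}(n)$ by (1). Apply (2) and let $b\downarrow g^+(y)$.

For (4), put $p=f(z)$ and $v=\alpha(p)\ge0$. Take $b$ with $z-y<b<g^-(y)$, and let $H=H^p_{(b-vy)T,\,0}$. By (2), in probability,
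$$H(m)/T\to b,\qquad H(n)/T\to b+(z-y)v.$$
Let $\pi$ be a $p$-open path from $(-\infty,(b-vy)T]\times\{0\}$ to $(H(n),n)$. It is open by (1). Whp,
$$\ell(m)\ \le\ 0\ \le\ H(n)-(n-m)\ \le\ \pi(m)\ \le\ H(m)\ \le\ r(m).$$
The five inequalities hold for these reasons, in order:

1. $g^-(y)>0$, and $-\ell(m)$ has the law of $r(m)$.
2. $b>z-y$ and $v\ge0$.
3. A path moves one unit per step.
4. This is the definition of $H(m)$.
5. $b<g^-(y)$.

Lemma 1(ii) now gives $r(n)\ge H(n)$ whp. Hence $g^-(z)\ge b+(z-y)v$. Let $b\uparrow g^-(y)$. ∎

**Proof of Theorem 1.** It suffices to treat $\eta<1$ and, by symmetry, to prove the bounds on $r$. Put $q=1/(1+\eta)\ge1-\eta$. By (H2), choose $\delta\in(0,y_c)$ with $\alpha(f(\delta))>q$.

*Fixed heights.* On $[0,y_c)$ the function $\alpha\circ f$ is monotone with values in $[0,1]$, so its Riemann sums converge. Summing (3) over finer and finer partitions gives $g^+\le g$ on $[0,y_c]$.

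For $z>y_c$, apply (3) with $y\in(y_c,z)$ to get $g^+(z)=-\infty$. Since $r(k)\ge-k$ whenever $\mathcal C$ reaches height $k$, whp $\mathcal C$ does not reach height $[zT]$. This proves (a).

Now let $0<z<y_c$ and $0<y<\min(\delta,z)$. Lemma 2 gives $g^-(y)>0$. Apply (4) successively along a partition of $[y,z]$ with mesh less than $g^-(y)$. The hypothesis of (4) persists, because each application shows that $g^-$ has not decreased. Refining the partition gives $g^-(z)\ge g(z)-g(y)$, and we let $y\downarrow0$. Thus
$$g^+\le g\ \text{ on }[0,\infty),\qquad g^-\ge g\ \text{ on }[0,y_c).\tag{5}$$

*All heights.* Put $D(k)=r(k)-\Gamma(k)$. Since $r(k+1)\le r(k)+1$ and $\Gamma$ is nondecreasing,
$$D(n)-(n-m)\le D(k)\le D(m)+(n-m)\qquad\text{for } m\le k\le n.$$
Let $\varepsilon=\eta g(\delta)>0$. Partition $[0,(1+\eta)y_c]$ and $[0,(1-\eta)y_c]$ with mesh at most $\varepsilon/2$. Use (5) at the finitely many partition points, and the last display between them. This shows that whp
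$$D(k)\le\varepsilon T\ \text{ for all }k\le(1+\eta)N,\qquad D(k)\ge-\varepsilon T\ \text{ for all }k\le(1-\eta)N.$$
For $k\ge\delta T$ we have $\varepsilon T\le\eta\Gamma(k)$, so (b) and (c) hold at those heights.

For $k\le\delta T$ we have $\Gamma(k)\in[qk,k]$. By Lemma 2, whp $r(k)\in[qk,k]$ for all these $k$. Then $q\Gamma(k)\le r(k)\le\Gamma(k)/q$, which gives (b) and (c) at the remaining heights. ∎

*Remark.* The proof applies to any nonincreasing profile $f$ with $f(0+)=1$ such that $f>p_c$ on $(0,y_c)$ and $f<p_c$ on $(y_c,\infty)$. The profile need not be continuous.

## 3. The density of the cluster

The two companion theorems concern scales smaller than $N$. For them we use one quantitative fact about homogeneous percolation [4, §11]: for each $p>p_c$ there are $C,c>0$ such that
$$P(\bar r^{\,p}_n\le0)\le Ce^{-cn}\qquad\text{for all }n.\tag{H3}$$
The classical proof of (H3) does use a block construction. It replaces the exponential bound on finite clusters that [1] quotes from [4, §12]. The usual deduction of that bound also works for inhomogeneous probabilities, as follows.

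**Lemma 4.** *Suppose the edges are open independently, each with probability at least $p_*>p_c$. Let $\tau$ be the supremum of the lengths of open paths starting at a given site. Then*
$$P(n\le\tau<\infty)\le Ce^{-cn},$$
*where $C,c>0$ depend only on $p_*$. The same holds for paths ending at a given site.*

*Proof.* Take the site to be the origin, and couple so that $p_*$-open edges are open. If $\tau=n$, then $\ell(n)\le0$ or $r(n)\ge0$. In the first case $\bar r^{\,p_*}_{n+1}\le0$, since otherwise Lemma 1(i) would extend the cluster to height $n+1$. The second case is the mirror image. So $P(\tau=n)\le2P(\bar r^{\,p_*}_{n+1}\le0)$, and we sum (H3). For paths ending at a site, turn the lattice upside down. ∎

In particular, the polynomials $\theta_n(p)=P_p(\tau\ge n)$ converge to $\theta(p)$ uniformly on $[p_*,1]$. So $\theta$ is continuous there.

Let
$$G=\{(x,k)\in\mathcal L:0\le k\le(1-\eta)N,\ |x|\le(1-\eta)\Gamma(k)\}.$$
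A *box* is a square $Q=[iN^a,(i+1)N^a]\times[jN^a,(j+1)N^a]$ with $i,j\in\mathbb Z$. Let $y_Q$ be the height of its centre.

**Theorem 2** (Theorem 3 of [1], where $a>1/2$). *Fix $a,\eta\in(0,1)$ and $\delta>0$. Whp, every box with $Q\cap\mathcal L\subset G$ satisfies*
$$\left|\frac{|\mathcal C\cap Q|}{|\mathcal L\cap Q|}-\theta(\rho(y_Q,t))\right|\le\delta.$$

In [1] this fraction of sites is written with denominator $N^{2a}$. Since $\mathcal L$ has density $1/2$ in the plane, that denominator must be read as $|\mathcal L\cap Q|$.

*Proof.* As in [1], we replace membership of $\mathcal C$ by a local event. Put $p_*=f((1-\eta)y_c)$ and $K=\lceil\log^2N\rceil$. Let $A_w$ be the event that an open path of length $K$ ends at $w$.

By Theorem 1(c) and Lemma 1(ii), whp $\mathcal C\cap G$ is exactly the set of sites of $G$ reached by an open path from height $0$. All edges below height $0$ are open, so these are the sites of $G$ at which arbitrarily long open paths end. Such paths use only edges of probability at least $p_*$. By Lemma 4 and a union bound over $O(N^2)$ sites, whp
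$$\mathcal C\cap G=\{w\in G:A_w\text{ occurs}\}.$$

Let $Q$ be a box as in the statement and let $w$ be a site of $Q$. Then $\theta_K(p')\le P(A_w)\le\theta_K(p'')$, where $p',p''\in[p_*,1]$ are the least and greatest probabilities of the edges on which $A_w$ depends. Both are $\rho(y_Q,t)+o(1)$. Hence $P(A_w)=\theta(\rho(y_Q,t))+o(1)$, uniformly in $Q$ and $w$.

Split the sites of $Q$ into classes according to their two coordinates modulo $4K$. Within a class, the events $A_w$ depend on disjoint sets of edges. For large $N$, each nonempty class has at least $\lfloor N^a/(4K)\rfloor^2\ge N^a$ sites.

By Hoeffding's inequality, the average of $\mathbf 1_{A_w}$ over a class differs from its mean by more than $\delta/2$ with probability at most $2e^{-\delta^2N^a/2}$. There are $O(N^2)$ classes in all, so a union bound finishes the proof. ∎

## 4. The fluctuations of the boundary

For $p>p_c$, let $\sigma^2(p)$ be the variance of the normal limit of $(\bar r^{\,p}_n-\alpha(p)n)/\sqrt n$. The existence of this limit is due to Galves and Presutti [6] and Kuczek [8]. It is also re-proved below.

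**Theorem 3** (Theorem 4 of [1]). *On every interval $[0,u_0]$ with $u_0<1$, the process*
$$u\mapsto N^{-1/2}\Big(r(\lceil Nu\rceil)-\int_0^{Nu}\alpha(\rho(y,t))\,dy\Big)$$
*converges weakly, in the uniform norm, to a centred Gaussian process $W$ with independent increments and*
$$EW_u^2=\int_0^u\sigma^2(f(y_cs))\,ds=\frac1N\int_0^{Nu}\sigma^2(\rho(y,t))\,dy.$$

We view the process from its edge, as in [6], and use the observation behind Kuczek's break points [8]: a surviving rightmost site makes the past irrelevant. The argument in [1] uses random renewal times. We use deterministic windows instead.

**Proposition 5.** *Let $p_*>p_c$, and let $\phi:[0,\infty)\to[p_*,1]$ be Lipschitz and nonincreasing. Open the edges of row $k$, from height $k-1$ to height $k$, independently with probability $p_k=\phi((k-\frac12)/N)$. Let $R_k$ be the rightmost position at height $k$ reached from $(-\infty,0]\times\{0\}$. Then, as $N\to\infty$,*
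$$N^{-1/2}\Big(R_{\lceil Nu\rceil}-N\int_0^u\alpha(\phi(s))\,ds\Big),\qquad 0\le u\le1,$$
*converges weakly to the centred Gaussian process with independent increments and variance $\int_0^u\sigma^2(\phi(s))\,ds$.*

To deduce Theorem 3, take $u_0<u_1<1$ and $\phi(s)=f(y_c\min(s,u_1))$. The two models then agree up to height $u_1N$. By Lemma 1(i), $r(k)=R_k$ at every height $k\le u_1N$ that $\mathcal C$ reaches. By Theorem 1(c), whp it reaches all of them.

*Proof of Proposition 5.* Put $\Delta_k=R_k-R_{k-1}$.

**Step 1: the increments are almost local.** Let $\omega_k$ be the configuration of row $k$, translated so that $(R_{k-1},k-1)$ is at the origin. The translation is almost surely finite and is determined by the earlier rows. So the $\omega_k$ are independent, and $\omega_k$ consists of independent Bernoulli$(p_k)$ variables.

Call the sites reached from $(R_j,j)$ its *descendants*, and let $B_{j,k}$ be the event that it has a descendant at height $k$. On $B_{j,i}$, the rightmost descendant at height $i$ is at $R_i$. Indeed, an open path from the half-line to $(R_i,i)$ is weakly left of $R_j$ at height $j$, and weakly right of all descendants at height $i$. So Lemma 1(i) applies with $(R_j,j)$ as the origin.

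We can therefore follow the descendants using only $\omega_{j+1},\omega_{j+2},\dots$. Let $S$ be their set of positions at height $i-1$ relative to $R_{i-1}$, and let $S'$ be the set reached from $S$ through $\omega_i$. Either $S'=\emptyset$ and they die out, or $\Delta_i=\max S'$ and the next relative set is $S'-\max S'$. This recursion starts from $\{0\}$, and after $h$ steps its set lies in $[-2h,0]$.

For $k\ge L\ge1$, define
$$X_k^L=\Delta_k\,\mathbf 1\{B_{j,k}\text{ occurs for some }j\in[k-L,k-1]\}.$$
The recursion shows that $X_k^L=F_L(\omega_{k-L+1},\dots,\omega_k)$. The function $F_L$ is bounded by $2L$, involves $O(L^2)$ coordinates, and does not depend on $k$, $N$ or $\phi$.

Put $K=\lfloor\sqrt L\rfloor$. The $K$ events $B_{j,j+K}$ with $j=k-K,k-2K,\dots,k-K^2$ depend on disjoint groups of the $\omega_i$. They are therefore independent, and each has probability at least $\theta(p_*)>0$. By Lemma 4, applied conditionally on the first $j$ rows, $P(B_{j,j+K}\setminus B_{j,k})\le Ce^{-cK}$. Hence
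$$P(X_k^L\ne\Delta_k)\le(1-\theta(p_*))^K+CKe^{-cK}\le C'e^{-c'\sqrt L},\tag{6}$$
with constants depending only on $p_*$.

**Step 2: means and variances.** First let $\phi\equiv p\in[p_*,1]$. Then $(X_k^L)_{k\ge L}$ is stationary, and terms at distance at least $L$ are independent. For $k\ge2L$ put
$$\mu_L(p)=EX_k^L,\qquad V_L(p)=\sum_j\operatorname{Cov}(X_j^L,X_k^L).$$
These are polynomials in $p$. By (6) and the bound $|X_k^L|\le2L$,
$$|\mu_{L+1}-\mu_L|+|V_{L+1}-V_L|=O\big(L^3e^{-c'\sqrt L}\big)$$
uniformly on $[p_*,1]$. So $\mu_L$ and $V_L$ converge uniformly to continuous functions $\mu$ and $V$, with errors $O(e^{-c'\sqrt L/2})$.

Now let $\phi$ be general. Fix $L=\lceil\log^4N\rceil$ and write $X_k=X_k^L$. If $|j-k|<L$, the pair $(X_j,X_k)$ depends on $O(L^2)$ Bernoulli variables, whose parameters are $p_k+O(L/N)$. Replacing all these parameters by $p_k$ changes the law of the pair by $O(L^3/N)$ in total variation. Thus, for $k\ge2L$,
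$$EX_k=\mu(p_k)+O(L^4/N),\qquad\sum_j\operatorname{Cov}(X_j,X_k)=V(p_k)+O(L^6/N).\tag{7}$$

**Step 3: summation.** By (6), whp $\Delta_k=X_k$ for all $2L<k\le N+1$. By (H3), whp $R_{2L}\ge0$. Since every increment is at most $1$, this implies $|R_k|\le2L$ for all $k\le2L$. So by (7), whp and uniformly in $n\le N+1$,
$$R_n-\sum_{k=1}^n\mu(p_k)=\sum_{2L<k\le n}(X_k-EX_k)+O(L^4).\tag{8}$$

We use Bernstein's blocking method. Cut the indices $k>2L$ into intervals of alternating lengths $M=\lfloor N^{1/4}\rfloor$ and $L$, and sum $X_k-EX_k$ over each interval. An incomplete interval contributes $O(LM)=o(\sqrt N)$ to (8).

The sums over the short intervals are independent, with total variance $O(NL^4/M)=o(N)$. By Kolmogorov's maximal inequality, their contribution is $o(\sqrt N)$ in probability, uniformly in $n$.

The sums over the long intervals are independent and bounded by $4LM=o(\sqrt N)$. By (7), the sum over a long interval $I$ has variance $\sum_{k\in I}V(p_k)+O(L^4)$, because only $O(L^2)$ correlated pairs straddle its ends. So the long intervals below $Nu$ have total variance
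$$N\int_0^uV(\phi(s))\,ds+o(N).$$

We now apply the functional central limit theorem [5, Theorem 7.1.4]. It states in particular that partial-sum processes of independent centred terms, bounded by constants tending to $0$, converge to a Gaussian process with independent increments whenever their variance functions converge to a continuous limit. Hence the left side of (8), taken at $n=\lceil Nu\rceil$ and divided by $\sqrt N$, converges to the centred Gaussian process with independent increments and variance $\int_0^uV(\phi(s))\,ds$.

**Step 4: the constants.** Applying this conclusion to $\phi\equiv p$ shows that $\mu(p)=\alpha(p)$ and $V(p)=\sigma^2(p)$. Finally, $\alpha\circ\phi$ is monotone with values in $[0,1]$, so
$$\sum_{k=1}^{\lceil Nu\rceil}\alpha(p_k)=N\int_0^u\alpha(\phi(s))\,ds+O(1)$$
uniformly in $u$. ∎

For general background on percolation, including the coupling by uniform labels and Peierls' argument, see [7].
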